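\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\seq}{\subseteq}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{notation}{Notation}
\newtheorem*{claim}{Claim}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
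\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Discrete blurrings of the $j$-function]{Discrete blurrings of the $j$-function\\ and its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ax-Schanuel, Existential Closedness, $j$-function, limit set}
\subjclass[2020]{11F03, 03C60, 30F40}

\begin{abstract}
Aslanyan and Kirby proved Existential Closedness for $(j,j',j'')$ blurred by a dense subgroup of $\GL_2(\C)$. We show that discrete groups suffice. If $G$ is non-elementary and the $\SL_2(\Z)$-translates of its limit set are dense in the sphere, then every broad and free variety contains a Zariski dense set of points of the $G$-blurred graph. This applies to $\SL_2(\Z[i])$, to every other lattice in $\SL_2(\C)$, and to a conjugate of any given non-elementary group.

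For systems not involving $j''$ we determine exactly which non-elementary groups have this property: those whose limit set meets the upper half-plane. We also characterise the groups for which the solutions are always dense in the complex topology.
\end{abstract}

\maketitle

\section{Introduction}

Write $\h$ for the upper half-plane, $\Gamma$ for $\SL_2(\Z)$, and $j:\h\to\C$ for the modular invariant. Put $J:=(j,j',j'')$. The \emph{Existential Closedness} problem, or EC, asks whether every system of polynomial equations in $z_1,\ldots,z_n,J(z_1),\ldots,J(z_n)$ which is not overdetermined has a solution. Such a system defines a variety $V\seq\C^{4n}$, and the relevant conditions on $V$ are $J$-\emph{broadness} and $J$-\emph{freeness}, recalled in Section \ref{subsect-broad}. In the conjecture of Aslanyan and Kirby \cite[Conjecture 1.6]{AK} one also asks that $V$ be $\h$-\emph{free}, meaning that the $z_i$ are non-constant and satisfy no $\GL_2^+(\Q)$-relation.

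Without derivatives the problem is now well understood. Eterovi\'c and Herrero \cite{EH} treated varieties which project dominantly to the $z$-coordinates. Recently Aslanyan \cite{Asl} proved EC in full for $j$ extended to $\C\setminus\R$, and showed that it fails on $\h$ alone. With derivatives, the case $n=1$ is due to Aslanyan, Eterovi\'c and Mantova \cite{AEM}, and a differential analogue to Aslanyan, Eterovi\'c and Kirby \cite{AEK}. For arbitrary systems over $\C$, the strongest result we know of concerns the following relations, which are modelled on Kirby's blurred exponentiation \cite{Kir}.

\begin{definition}[\cite{AK}]
The \emph{blurring} of $J$ by a subgroup $G\seq\GL_2(\C)$ is
\[
\B_J^G:=\left\{\left(z,\,j(gz),\,\frac{d}{dz}j(gz),\,\frac{d^2}{dz^2}j(gz)\right): z\in\C,\ g\in G,\ gz\in\h\right\}.
\]
The same symbol denotes the $n$-th power of this set, inside $\C^{4n}$.
\end{definition}

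\begin{fact}[{\cite[Theorem 1.8]{AK}}]\label{fact-AK}
If $G$ is dense in $\GL_2(\C)$ and $V\seq\C^{4n}$ is irreducible, $J$-broad and $J$-free, then $V\cap\B_J^G$ is dense in $V$ in the complex topology.
\end{fact}

The proof produces an open set of tuples of matrices for which the system is solvable, and then uses the density of $G$. It gives no information when $G\Gamma$ is discrete. Our aim is to remove the density assumption on the group.

Call $G$ \emph{non-elementary} if it contains two loxodromic elements with no common fixed point. Its \emph{limit set} $\Lambda(G)\seq\PP^1(\C)$ is then the closure of the set of fixed points of its loxodromic elements. The group may or may not be discrete. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $G\seq\GL_2(\C)$ be a non-elementary subgroup such that $\Gamma\cdot\Lambda(G)$ is dense in $\PP^1(\C)$. Then for every irreducible $J$-broad and $J$-free variety $V\seq\C^{4n}$, the set $V\cap\B_J^G$ is Zariski dense in $V$.
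\end{theorem}

Dense groups satisfy the hypothesis, and so do many much smaller ones.

\begin{corollary}\label{cor-examples}
The conclusion of Theorem \ref{thm-main} holds for
\begin{itemize}
\item[(i)] every lattice in $\SL_2(\C)$, for example $\SL_2(\Z[i])$;
\item[(ii)] a suitable conjugate, independent of $n$ and $V$, of any non-elementary group.
\end{itemize}
\end{corollary}

So EC with derivatives holds once $j$ is allowed the branches $j(gz)$ with $g\in\SL_2(\Z[i])$. By (ii), it also holds for some two-generator Schottky groups whose limit sets have arbitrarily small Hausdorff dimension.

Some condition on the position of the limit set is needed. If $\Lambda(G)\cap\h=\emptyset$ and $c\in\Lambda(G)\cap\C$, then no element of $G$ moves $c$ into $\h$, so the variety $z=c$ in $\C^4$ misses $\B_J^G$. For systems in $z$, $j$ and $j'$ this is the only obstruction. Say that $V$ has \emph{first order} if it is defined by equations not involving the coordinates for $j''$.

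\begin{theorem}\label{thm-first}
For a non-elementary subgroup $G\seq\GL_2(\C)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda(G)\cap\h\neq\emptyset$.
\item[(b)] Every irreducible $J$-broad and $J$-free variety of first order meets $\B_J^G$.
\item[(c)] Every such variety meets $\B_J^G$ in a Zariski dense set.
\end{itemize}
\end{theorem}

This includes systems without derivatives. As in \cite{AK}, the function $j$ is defined on $\h$ only and $\h$-freeness is not assumed, so that case is not contained in the main theorem of \cite{Asl}.

The next statement gives the exact range of the stronger conclusion of Fact \ref{fact-AK}. It shows that for $\SL_2(\Z[i])$, Zariski density cannot be improved to density in the complex topology.

\begin{proposition}\label{prop-complex}
Let $G\seq\GL_2(\C)$ be any subgroup. Then $V\cap\B_J^G$ is dense in $V$ in the complex topology for all irreducible $J$-broad and $J$-free $V$ if and only if the set $G\Gamma$ has dense image in $\PGL_2(\C)$.
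\end{proposition}

We do not prove EC for the unblurred function $J$, and we leave open whether Theorem \ref{thm-first} holds without the first order assumption. See Section \ref{subsect-remarks}.

Let us outline the proof. We regard a $2$-jet as a M\"obius transformation and compactify $\PGL_2(\C)$ by the matrices of rank one. After rescaling, the elements of $G\Gamma$ approximate many such matrices, even when $G\Gamma$ is discrete. We therefore look for solutions near the boundary of $V$. The difficulty is that a boundary component need not be broad or free, and several variables may be forced to go to infinity together. The main step, Proposition \ref{prop-divisor}, finds a boundary divisor which retains enough of both properties. The variables which remain finite on it are then handled by induction.

The general plan of solving a limiting system, with Ax-Schanuel ruling out degeneracy, and then perturbing the solution is also that of \cite{Asl}. The limits taken there are different and rely on Ratner's theorems, which we do not need. Our use of Ax-Schanuel adapts a counting argument from \cite{AEK}, and our perturbation step extends the open mapping argument of \cite{Kir,AK} to the boundary.

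\section{Preliminaries}

\subsection{Broad and free varieties}\label{subsect-broad}

\begin{notation}
We write $[n]:=\{1,\ldots,n\}$. The coordinates on the $i$-th factor of $\C^{4n}=(\C^4)^n$ are $(z_i,w_i,w_i',w_i'')$. For $S\seq[n]$, the projection of an $n$-fold product onto the factors indexed by $S$ is $\pr_S$. The modular polynomials are denoted by $\Phi_N$, $N\geq1$.
\end{notation}

An irreducible variety $V\seq\C^{4n}$ is \emph{$J$-broad} if $\dim\pr_SV\geq3|S|$ for all $S\seq[n]$. It is \emph{$J$-free} if none of the $w_i,w_i',w_i''$ is constant on $V$ and no $\Phi_N(w_i,w_k)$ with $i\neq k$ vanishes identically on $V$.

Broadness will be used through Rado's theorem, applied to linear and to algebraic independence.

\begin{fact}[\cite{Rado}]\label{fact-rado}
Let $A_1,\ldots,A_m$ be subsets of a pregeometry of finite rank. If $\bigcup_{i\in S}A_i$ has rank at least $|S|$ for every $S\seq[m]$, then there is an independent tuple $(u_1,\ldots,u_m)$ with $u_i\in A_i$.
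\end{fact}

\subsection{The Ax-Schanuel theorem}

The function $w=j(z)$ satisfies
\begin{equation}\label{eq-ode}
\frac{w'''}{w'}-\frac32\left(\frac{w''}{w'}\right)^2+R(w)(w')^2=0,\qquad
R(w):=\frac{w^2-1968w+2654208}{2w^2(w-1728)^2}.
\end{equation}

\begin{fact}[{\cite[Theorem 1.3]{PT}}]\label{fact-AS}
Let $(L,\delta)$ be a differential field of characteristic zero with field of constants $C$, and let $m\geq1$. For $i\in[m]$ let $z_i,w_i,w_i',w_i'',w_i'''\in L^\times$ satisfy \eqref{eq-ode} and
\[
\delta w_i=w_i'\,\delta z_i,\qquad \delta w_i'=w_i''\,\delta z_i,\qquad \delta w_i''=w_i'''\,\delta z_i.
\]
Suppose that $w_i\notin C$ for all $i$, and $\Phi_N(w_i,w_k)\neq0$ for all $N$ and all $i\neq k$. Then $\td_C C(\bar z,\bar w,\bar w',\bar w'')\geq3m+1$.
\end{fact}

\subsection{Limit sets}

Both $\B_J^G$ and $\Lambda(G)$ depend only on the image of $G$ in $\PGL_2(\C)$. From now on we therefore assume that $-1\in G\seq\SL_2(\C)$, and we write $\Lambda$ for $\Lambda(G)$.

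\begin{fact}[{\cite[\S5.3]{Bea}}]\label{fact-limit}
If $G$ is non-elementary then $\Lambda$ is the smallest non-empty closed $G$-invariant subset of $\PP^1(\C)$, and it is perfect.
\end{fact}

In particular, $\Lambda\cap\h$ is either empty or uncountable. We identify $z\in\PP^1(\C)$ with the line spanned by the column vector $(z,1)$, or by $(1,0)$ if $z=\infty$. For a $2\times2$ matrix $M$ of rank one, $\rho(M)\in\PP^1(\C)$ denotes its image and $\kappa(M)\in\PP^1(\C)$ its kernel.

\subsection{Jets as M\"obius transformations}\label{subsect-jets}

Put
\[
Y:=\C\setminus\{0,1728\},\qquad \h^\circ:=j^{-1}(Y),\qquad \cP:=Y\times\PGL_2(\C).
\]
For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\det M=1$ and $d\neq0$, set
\[
\pi(w,M):=(b/d,\ w,\ d^2,\ 2cd^3).
\]
This is an isomorphism from the open subset $d\neq0$ of $\cP$ onto the open subset $w\in Y$, $w'\neq0$ of $\C^4$. The equality $\pi(w,M)=(z,w,w',w'')$ says that the M\"obius transformation $M^{-1}$ vanishes at $z$ and has first and second derivatives $w'$ and $w''$ there.

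For $\tau\in\h^\circ$ define $\Pi(\tau)\in\PGL_2(\C)$ by $\pi(j(\tau),\Pi(\tau))=(\tau,J(\tau))$. Thus $\Pi(\tau)\cdot0=\tau$, and $\Pi(\tau)^{-1}$ agrees with $j-j(\tau)$ to second order at $\tau$. It follows that if $h\tau\neq\infty$ then $\pi(j(\tau),h\Pi(\tau))$ is the $2$-jet of $j\circ h^{-1}$ at $h\tau$. In particular $\Pi(\gamma\tau)=\gamma\Pi(\tau)$ for $\gamma\in\Gamma$, and on the open subsets above $\B_J^G$ corresponds under $\pi$ to
\[
\cB:=\{(j(\tau),h\Pi(\tau)):\tau\in\h^\circ,\ h\in G\Gamma\}.
\]

Lift $\Pi$ locally to $\SL_2(\C)$ and regard its entries as functions of $w=j(\tau)$. From $d^2=j'$, $2cd^3=j''$, $b=\tau d$, $ad-bc=1$ and \eqref{eq-ode}, the derivatives of $d,c,b,a$ with respect to $w$ are $c,-Rd/2,a,-Rb/2$ respectively. In other words,
\begin{equation}\label{eq-Pi}
\dd\Pi=\Pi A(w)\,\dd w,\qquad A(w):=\begin{pmatrix}0&1\\-R(w)/2&0\end{pmatrix}.
\end{equation}

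Let $U$ be the group of matrices $\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$, $s\in\C$. Right multiplication by such a matrix fixes $z,w,w'$ and adds $2s(w')^2$ to $w''$. The only fixed point of $U$ in $\PP^1(\C)$ is $0$.

\begin{definition}
Denote the coordinates on $\cP^n$ by $(w_i,M_i)_{i\in[n]}$. An irreducible closed subvariety $V\seq\cP^n$
\begin{itemize}
\item is \emph{broad} if $\dim\pr_SV\geq3|S|$ for all $S\seq[n]$;
\item is \emph{free} if no $\Phi_N(w_i,w_k)$ with $i\neq k$ vanishes identically on it;
\item has \emph{first order} if it is invariant under right multiplication by $U^n$.
\end{itemize}
We use the word free in the same sense for any irreducible variety equipped with functions $w_1,\ldots,w_n$. These functions are allowed to be constant.
\end{definition}

A $J$-broad and $J$-free variety in $\C^{4n}$ meets the image of $\pi$. So it corresponds birationally to a broad and free variety in $\cP^n$, which has first order if the original one does.

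\begin{lemma}\label{lem-cut}
Let $V\seq\cP^n$ be broad and free, and let $O\seq V$ be non-empty and open in the complex topology. Then $V$ has a broad and free subvariety of dimension $3n$ which meets $O$. It can be chosen of first order if $V$ has first order.
\end{lemma}

\begin{proof}
By Baire's theorem there is a smooth point $p\in O$ at which no $\Phi_N(w_i,w_k)$ with $i\neq k$ vanishes and each $\pr_S|_V$ has rank $\dim\pr_SV$. On a general $3n$-dimensional subspace of the tangent space $T_pV$, each $\pr_S$ has rank $\min(3n,\dim\pr_SV)\geq3|S|$. Take an irreducible subvariety of $V$ which is smooth at $p$ with this tangent space. In the first order case, apply the same argument to the image of $V$ in $(\cP/U)^n$, with $2$ in place of $3$, and take the preimage.
\end{proof}

\section{Approximation and transversality}

We first describe some matrices which are approximated by rescaled elements of $G\Gamma$. It matters that one sequence of scales works for all of them.

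\begin{lemma}\label{lem-approx}
Let $G$ be non-elementary with $\Lambda\cap\h\neq\emptyset$. There is $\mu\in\C$ with $|\mu|>1$ such that the set
\[
\cA:=\{X\in\mathrm{M}_2(\C):\dist(X,\mu^{-m}G\Gamma)\to0\text{ as }m\to\infty\}
\]
has the following properties, for every $X$ of rank one with $\rho(X)\in\Lambda$.
\begin{itemize}
\item[(i)] If $\kappa(X)$ lies in the closure $\overline{\Gamma\Lambda}$, then $\cA$ contains a non-zero multiple of $X$.
\item[(ii)] If $\kappa(X)\in\PP^1(\R)$, then $X\in\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a loxodromic element $g\in G$ and let $\mu$ be its eigenvalue of modulus greater than $1$. The set $\cA$ is closed. It is stable under multiplication by $\mu^{\pm1}$, by $G$ on the left, and by $\Gamma$ on the right. Its non-zero elements have rank one, and powers of $\mu$ move them into the compact set $1\leq\|X\|\leq|\mu|$. Hence the set of pairs $(\rho(X),\kappa(X))$ with $0\neq X\in\cA$ is closed.

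The sequence $\mu^{-m}g^m$ converges to a matrix $X_0$ whose image and kernel are the fixed points of $g$. So $g_1X_0g_2\gamma\in\cA$ for all $g_1,g_2\in G$ and $\gamma\in\Gamma$. This matrix has image $g_1\rho(X_0)$ and kernel $\gamma^{-1}g_2^{-1}\kappa(X_0)$, so (i) follows from Fact \ref{fact-limit}.

For (ii), consider the real matrices $E$ such that $\dist(E,t\Gamma)\to0$ as $t\to0^+$. They form a closed set which is stable under $\Gamma$ on both sides. It contains $\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$ for each real $x$, as the limit of $t\left(\begin{smallmatrix}1&\lfloor x/t\rfloor\\0&1\end{smallmatrix}\right)$. So it contains all real matrices of rank one with rational image and kernel, and hence all real matrices of rank one. Given such an $E$, choose integers $l_k\to\infty$ with $(\mu/|\mu|)^{l_k}\to1$. Then $\mu^{-l_k}\gamma_k\to E$ for suitable $\gamma_k\in\Gamma$, and therefore $\cA E\seq\cA$.

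Now write $X=v\varphi_0$ with $v$ a column and $\varphi_0$ a real row. By (i), $\cA$ contains $v\varphi$ for some row $\varphi$ whose kernel lies in $\Lambda\cap\h$. This kernel contains no non-zero real vector, so $\varphi:\R^2\to\C$ is bijective. Pick $v_0\in\R^2$ with $\varphi v_0=1$. Then $X=(v\varphi)(v_0\varphi_0)\in\cA$.
\end{proof}

The next lemma is our only use of Ax-Schanuel. When all determinants equal $1$ it is essentially proved in \cite[\S3]{AEK}. We need to allow matrices of rank one as well.

\begin{lemma}\label{lem-trans}
Let $Z$ be a smooth irreducible variety of dimension $3n$, with morphisms $w_i:Z\to Y$ and $X_i:Z\to\mathrm{M}_2(\C)\setminus\{0\}$ for $i\in[n]$. Assume that
\begin{itemize}
\item $Z$ is free, and each $\det X_i$ is identically $0$ or identically $1$;
\item $\C(Z)$ has a transcendence basis consisting of three elements of $\C(w_i,X_i)$ for each $i$, one of which is $\rho(X_i)$ if $\det X_i=0$.
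\end{itemize}
Then on a non-empty Zariski open subset of $Z$, no non-zero tangent vector satisfies
\begin{equation}\label{eq-flat}
\dd X_i=X_iA(w_i)\,\dd w_i\qquad\text{for all }i\in[n].
\end{equation}
\end{lemma}

\begin{proof}
Otherwise these linear equations have a non-zero solution at the generic point of $Z$. That is, there is a derivation $\delta\neq0$ of $\C(Z)$ over $\C$ with $\delta X_i=X_iA(w_i)\delta w_i$ for all $i$. Put
\[
S:=\{i:\delta w_i\neq0\},\qquad S_0:=\{i\in S:\det X_i=0\}.
\]
For $i\notin S$ the derivation vanishes on $\C(w_i,X_i)$, so $S\neq\emptyset$. For $i\in S_0$ the function $\rho(X_i)$ is not identically $\infty$. So the second row of $X_i$ is non-zero, and the first row is $\rho(X_i)$ times the second. Both rows satisfy the same linear differential equation, whence $\delta\rho(X_i)=0$.

Fix $i\in S$ and drop the index. Write $X=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $\dot f:=\delta f/\delta w$. Then $\dot d=c$ and $\dot c=-R(w)d/2$. Since $(c,d)\neq0$, both $c$ and $d$ are non-zero. If $i\notin S_0$ then $z:=b/d$ satisfies $\dot z=d^{-2}$. If $i\in S_0$, adjoin a new transcendental element $z$ and extend $\delta$ by setting $\dot z=d^{-2}$. In either case put
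\[
w':=d^2,\qquad w'':=2cd^3,\qquad w''':=6c^2d^4-R(w)d^6.
\]
Direct substitution shows that these elements satisfy the equations of Fact \ref{fact-AS}. Clearly $z,w,w',w''$ are non-zero. If $w'''=0$ then $y:=c/d$ satisfies $R(w)=6y^2$ and $\dot y=-4y^2$, so $R(w)=6/(4w+e)^2$ for a constant $e$. This is impossible, since $w$ is transcendental over the constants and $R$ has two distinct poles.

Let $L$ be the resulting extension of $\C(Z)$ and let $C$ be its field of constants. Then $\td_\C L=3n+|S_0|$. The field $C$ contains the basis elements belonging to each $i\notin S$, as well as $\rho(X_i)$ for $i\in S_0$. So $\td_\C C\geq3(n-|S|)+|S_0|$, and $\td_CL\leq3|S|$. This contradicts Fact \ref{fact-AS} for the indices in $S$.
\end{proof}

\section{A boundary divisor}

We regard $\PGL_2(\C)$ as the complement in $\PP^3$ of the quadric $Q$ of rank one matrices. The map $(\rho,\kappa)$ identifies $Q$ with $\PP^1\times\PP^1$, and the fibres of $\rho$ are lines in $\PP^3$. For $V\seq\cP^n$ let $\overline V$ be its closure in $(Y\times\PP^3)^n$. Where $M_i\in Q$, we write $\rho_i$ and $\kappa_i$ for $\rho(M_i)$ and $\kappa(M_i)$. We say that $M_i$ is \emph{unconstrained} on $V$ if $V$ is the product of the $i$-th copy of $\PGL_2(\C)$ with a variety in the remaining coordinates.

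\begin{proposition}\label{prop-divisor}
Let $n\geq1$, and let $V\seq\cP^n$ be broad and free of dimension $3n$, with no $M_i$ unconstrained. After permuting the indices, there are an irreducible component $W$ of $\overline V\setminus V$ of dimension $3n-1$ and a set $T$ with $1\in T\seq[n]$ such that
\begin{itemize}
\item[(a)] $W$ is free;
\item[(b)] $M_i$ maps $W$ into $Q$ if and only if $i\in T$;
\item[(c)] the following functions form a transcendence basis of $\C(W)$:
\begin{itemize}
\item[$\bullet$] $w_1$ and $\rho_1$;
\item[$\bullet$] $w_i$, $\rho_i$ and $\kappa_i$, for each $i\in T\setminus\{1\}$;
\item[$\bullet$] three suitable rational functions of $(w_i,M_i)$, for each $i\notin T$.
\end{itemize}
\end{itemize}
\end{proposition}

We need a lemma from linear algebra. Its proof is an exchange argument of the kind used for matroid intersection (see \cite[Chapter 41]{Sch}).

\begin{lemma}\label{lem-linear}
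Let $N$ be a vector space of dimension $n\geq1$ with subspaces $0\neq B_i\seq N_i$ for $i\in[n]$. Assume that $\dim\sum_{i\in S}N_i\geq|S|$ for all $S\seq[n]$. Then there are a basis $(u_i)$ of $N$ with $u_i\in N_i$ and a non-empty set $K\seq[n]$ such that $u_i\in B_i$ for $i\in K$, and $(u_i)_{i\in K}$ spans $\sum_{i\in K}B_i$.
\end{lemma}

\begin{proof}
By Fact \ref{fact-rado} there are bases with $u_i\in N_i$. Choose one for which $I:=\{i:u_i\in B_i\}$ is maximal. Draw an arrow $i\to l$, allowing $i=l$, when some vector of $B_i$ has a non-zero $u_l$-coordinate.

Suppose that a vertex $i_1\notin I$ lies on a directed cycle. Take a shortest such cycle $i_1\to\cdots\to i_m\to i_{m+1}=i_1$, and choose $b_s\in B_{i_s}$ with non-zero $u_{i_{s+1}}$-coordinate. By minimality there is no arrow $i_s\to i_t$ with $s+1<t\leq m+1$. So the coordinates of $b_1,\ldots,b_m$ along $u_{i_2},\ldots,u_{i_{m+1}}$ form a triangular matrix with non-zero diagonal entries. Replacing each $u_{i_s}$ by $b_s$ then gives a basis with a larger set $I$, a contradiction.

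Let $K$ be a minimal non-empty set of vertices which no arrow leaves. Fix $i\in K$. Since $B_i\neq0$, the set of vertices reachable from $i$ by a path of positive length is non-empty, so by minimality it equals $K$. Thus $i$ lies on a cycle, and $K\seq I$. As no arrow leaves $K$, each $B_i$ with $i\in K$ lies in the span of $(u_l)_{l\in K}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-divisor}]
Choose a smooth point $p\in V$ at which every projection forgetting some of the $w_i$ and $M_i$ has its generic rank on $V$. Let $N:=T_p\cP^n/T_pV$, a space of dimension $n$. Let $N_i\seq N$ be the image of the tangent space of the $i$-th copy of $\cP$, and let $B_i\seq N_i$ be the image of that of the $i$-th copy of $\PGL_2(\C)$. Since $M_i$ is not unconstrained, $B_i\neq0$. The quotient $N/\sum_{i\notin S}N_i$ has dimension $4|S|-\dim\pr_SV\leq|S|$, so Lemma \ref{lem-linear} applies. Let $(u_i)$ and $K$ be as in its conclusion. Assume that $1\in K$, and put $k:=|K|$ and $K':=K\setminus\{1\}$.

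Lift $u_i$ to a vector $\tilde u_i$ tangent to the $i$-th copy of $\cP$, and tangent to $\PGL_2(\C)$ if $i\in K$. We choose three rational functions on each copy of $\cP$, regular at the relevant point, whose differentials there have common kernel $\C\tilde u_i$. For $i\notin K$ any such choice will do. For $i\in K$ take $w_i$ and two affine coordinates of $\sigma_i(M_i)$, where $\sigma_i:\PP^3\setminus\{q_i\}\to\PP^2$ is the linear projection from a point $q_i\neq M_i(p)$ on the line through $M_i(p)$ in the direction $\tilde u_i$. The vectors $\tilde u_i$ span a complement of $T_pV$. So our $3n$ functions have independent differentials on $T_pV$, and they form a transcendence basis of $\C(V)$.

Independence of these differentials is a Zariski open condition on $(q_i)_{i\in K}$. We may therefore move the $q_i$ into general position, keeping the transcendence basis property. Then $q_i\notin Q$ and, by the fibre dimension theorem, for each $S\seq K'$ the set
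\begin{equation}\label{eq-basepoints}
\{x\in\overline V:M_1(x)\in Q\text{ and }M_i(x)=q_i\text{ for all }i\in S\}
\end{equation}
is empty or has dimension at most $3n-1-3|S|$.

Consider the subfields
\[
E:=\C(w_1,\ldots,w_n,\ M_i:i\notin K),\qquad E':=E(\sigma_i(M_i):i\in K')
\]
of $\C(V)$. On $T_pV$, the projection forgetting $(M_i)_{i\in K}$ has a kernel of dimension $3k-\dim\sum_{i\in K}B_i=2k$. So $\td_\C E=3n-2k$. Hence the chosen functions for $i\notin K$, together with the $w_i$ for $i\in K$, form a transcendence basis of $E$. It follows that $\td_\C E'=3n-2$ and $\td_{E'}E'(M_1)=2$.

Thus the locus of $M_1$ over $E'$ is a surface $\Sigma\seq\PP^3_{E'}$ not contained in $Q$, and $\C(V)$ is a finite extension of its function field. A surface in $\PP^3$ meets every line. In particular, if $r$ is transcendental over $E'$ then, over an algebraic closure of $E'(r)$, the surface $\Sigma$ meets the line $\rho=r$ of $Q$. So $\Sigma\cap Q$ contains a curve over $E'$ at whose generic point $\rho$ is transcendental over $E'$. Normalising $\Sigma$ in $\C(V)$, we obtain a discrete valuation of $\C(V)$ which is trivial on $E'$ and is centred on this curve.

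Let $W$ be the centre of this valuation on $\overline V$. It exists because $\overline V$ is proper over $Y^n$ and the $w_i$ lie in $E$. Since the valuation is trivial on $E$, the variety $W$ is free and $M_i(W)\not\seq Q$ for $i\notin K$. Define $T$ by (b). Then $1\in T\seq K$.

\begin{claim}
There is no $i\in K'$ for which $M_i$ is identically $q_i$ on $W$.
\end{claim}

Let $S$ be the set of such $i$. The basis of $E$, the coordinates of $\sigma_i(M_i)$ for $i\in K'\setminus S$, and $\rho_1$ all define rational functions on $W$. They are algebraically independent, because $E'$ embeds in the residue field and $\rho_1$ is transcendental over it. Hence
\[
\dim W\geq(3n-2k)+2(k-1-|S|)+1=3n-1-2|S|.
\]
But $W$ is contained in the set \eqref{eq-basepoints}, so $\dim W\leq3n-1-3|S|$. Therefore $S=\emptyset$, proving the claim.

We have also shown that $\dim W=3n-1$, so $W$ is a component of $\overline V\setminus V$, and that the functions just listed form a transcendence basis of $\C(W)$. For $i\in T\setminus\{1\}$, the restriction of $\sigma_i(M_i)$ to $W$ is a function of $(\rho_i,\kappa_i)$. So its two coordinates may be replaced in the basis by $\rho_i$ and $\kappa_i$. This gives (c).
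\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-first}}

Throughout this section $G$ is non-elementary and $\Lambda\cap\h\neq\emptyset$. The latter holds under the hypothesis of Theorem \ref{thm-main}, because $\Gamma$ preserves $\h$. We first show that suitable points of $W$ can be perturbed to points of $V\cap\cB^n$.

\begin{proposition}\label{prop-perturb}
Let $V$, $W$ and $T$ be as in Proposition \ref{prop-divisor}, and let $V^\circ\seq V$ be non-empty and Zariski open. There is a non-empty Zariski open set $W^\circ\seq W$ with the following property. Suppose that $p\in W^\circ$ and $\tau_1,\ldots,\tau_n\in\h^\circ$ satisfy $j(\tau_i)=w_i(p)$ for all $i$, and
\begin{itemize}
\item[(1)] $M_i(p)\in G\Gamma\,\Pi(\tau_i)$ for $i\notin T$;
\item[(2)] $\rho_i(p)\in\Lambda$ for $i\in T$;
\item[(3)] $\Pi(\tau_i)\kappa_i(p)\in\PP^1(\R)$ for $i\in T\setminus\{1\}$;
\item[(4)] $\Pi(\tau_1)\kappa_1(p)\in\overline{\Gamma\Lambda}$.
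\end{itemize}
Then $V^\circ\cap\cB^n\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $F$ be a finite extension of $\C(V)$ over which each $M_i$ has a representative $\widetilde M_i\in\SL_2(F)$. Take the normalisation of $\overline V$ in $F$ and a prime divisor of it above $W$. A normal variety is smooth in codimension one. So there is a smooth affine open subset $\Omega$, meeting this divisor in a smooth irreducible divisor $D$, such that
\begin{itemize}
\item the ideal of $D$ is generated by a regular function $t$;
\item $\Omega\setminus D$ maps into $V^\circ$;
\item for some integers $r_i\geq0$, the matrices $t^{r_i}\widetilde M_i$ are regular and nowhere zero on $\Omega$.
\end{itemize}
These matrices have determinants $t^{2r_i}$, so $r_i>0$ exactly when $i\in T$. On $\Omega\times\C^\times$, with $s$ the coordinate on the second factor, put
\[
X_i:=(st)^{r_i}\widetilde M_i.
\]

Let $Z:=D\times\C^\times$. Since $r_1>0$, a non-zero entry of $X_1|_Z$ is transcendental over $\C(D)$. Adding it to the basis in Proposition \ref{prop-divisor}(c), we see that Lemma \ref{lem-trans} applies to $Z$. Rescaling $s$ multiplies each $X_i$ by a constant, and so preserves the equations \eqref{eq-flat}. After shrinking $\Omega$, we may thus assume that no non-zero tangent vector at any point of $Z$ satisfies \eqref{eq-flat}. Let $W^\circ$ be a non-empty Zariski open subset of $W$ contained in the image of $D$.

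Given $p$ and the $\tau_i$, choose $\tilde p\in D$ above $p$. Compose $w_i$ with the local inverse of $j$ at $\tau_i$, and then with a local lift of $\Pi$. This gives a holomorphic map $\Pi_i$ from a neighbourhood $O\seq\Omega$ of $\tilde p$ to $\SL_2(\C)$. Put $\Theta_i:=X_i\Pi_i^{-1}$, and consider
\[
\Theta:=(st,\Theta_1,\ldots,\Theta_n):O\times\C^\times\longrightarrow\mathcal X,
\]
where
\[
\mathcal X:=\{(\varepsilon,H_1,\ldots,H_n)\in\C\times(\mathrm{M}_2(\C)\setminus\{0\})^n:\det H_i=\varepsilon^{2r_i}\text{ for all }i\}
\]
and $\varepsilon^0=1$. The differential of $\det$ vanishes only at the zero matrix. So $\mathcal X$ is a manifold of dimension $3n+1$, which is also the dimension of $O\times\C^\times$. By \eqref{eq-Pi},
\[
\dd\Theta_i=\bigl(\dd X_i-X_iA(w_i)\,\dd w_i\bigr)\Pi_i^{-1}.
\]
At a point $(\tilde p,s)$ we have $\dd(st)=s\,\dd t$. A vector in the kernel of $\dd\Theta$ there is therefore tangent to $Z$ and satisfies \eqref{eq-flat}, so it is zero. Hence $\Theta$ is a local biholomorphism at $(\tilde p,s)$ for every $s\in\C^\times$.

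Let $\mu$ and $\cA$ be as in Lemma \ref{lem-approx}. For $i\in T$, the matrix $\Theta_i(\tilde p,s)$ has rank one, image $\rho_i(p)$ and kernel $\Pi(\tau_i)\kappa_i(p)$. As $s$ varies, $\Theta_1(\tilde p,s)$ runs through all non-zero multiples of one matrix. By (2), (4) and Lemma \ref{lem-approx}(i), we can fix $s_0$ with $\Theta_1(\tilde p,s_0)\in\cA$. By (2), (3) and Lemma \ref{lem-approx}(ii), we have $\Theta_i(\tilde p,s_0)\in\cA$ for the other $i\in T$ too. For $i\notin T$, condition (1) gives $\Theta_i(\tilde p,s_0)\in G\Gamma$. So for every $i$ there are $h_{i,m}\in G\Gamma$ with
\[
\mu^{-mr_i}h_{i,m}\longrightarrow\Theta_i(\tilde p,s_0)\qquad\text{as }m\to\infty.
\]

The points $(\mu^{-m},\mu^{-mr_1}h_{1,m},\ldots,\mu^{-mr_n}h_{n,m})$ lie on $\mathcal X$ and converge to $\Theta(\tilde p,s_0)$. For large $m$ such a point equals $\Theta(p_m,s_m)$ for some $(p_m,s_m)\in O\times\C^\times$. Then $s_mt(p_m)=\mu^{-m}\neq0$, so $p_m$ lies above a point of $V^\circ$. Cancelling the scalar factors gives $\widetilde M_i(p_m)=h_{i,m}\Pi_i(p_m)$ for all $i$, so this point belongs to $\cB^n$.
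\end{proof}

We now prove a statement which is slightly stronger than we need, as it allows constant coordinates. This extra generality is used in the induction.

\begin{theorem}\label{thm-general}
Let $V\seq\cP^n$ be broad and free. Assume that $\Gamma\Lambda$ is dense in $\PP^1(\C)$ or that $V$ has first order. Then $V\cap\cB^n$ is Zariski dense in $V$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $V^\circ\seq V$ be non-empty and Zariski open. We must show that $V^\circ$ meets $\cB^n$. By Lemma \ref{lem-cut} we may assume that $\dim V=3n$.

Suppose first that some $M_i$, say $M_n$, is unconstrained. The closure of $\pr_{[n-1]}V$ is broad and free, and has first order if $V$ does. By induction and Chevalley's theorem there is $p\in V^\circ$ with $\pr_{[n-1]}p\in\cB^{n-1}$. Write $w_n(p)=j(\tau)$. The values which $M_n$ can take on $V^\circ$, when all other coordinates are those of $p$, form a non-empty Zariski open subset of $\PGL_2(\C)$. This set meets the Zariski dense set $\Gamma\,\Pi(\tau)$, and we are done.

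Otherwise, take $W$ and $T$ from Proposition \ref{prop-divisor} and $W^\circ$ from Proposition \ref{prop-perturb}. Put $T^c:=[n]\setminus T$. Write the transcendence basis of $\C(W)$ as $f=(f_T,f_{T^c})$, according to the indices to which its elements belong. Shrink $W^\circ$ so that $\pr_{T^c}W^\circ\seq\cP^{T^c}$, the functions $f_{T^c}$ are regular at all points of this projection, and $f:W^\circ\to\C^{3n-1}$ is an \'etale morphism. Let $k_0$ be a countable field over which all these data are defined.

Choose a point $y=(y_T,y_{T^c})\in\C^{3n-1}$ one coordinate at a time, subject to the following requirements.
\begin{itemize}
\item The value of $w_1$ is $j(\tau_1)$ with $\tau_1\in\Lambda\cap\h^\circ$.
\item For $i\in T$, the value of $\rho_i$ lies in $\Lambda$.
\item For $i\in T\setminus\{1\}$, the value of $w_i$ is $j(\tau_i)$ with $\tau_i\in\h^\circ$, and then the value of $\kappa_i$ lies on the circle $\Pi(\tau_i)^{-1}\PP^1(\R)$.
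\end{itemize}
At each step uncountably many values are available, so we can make the coordinates of $y$ algebraically independent over $k_0$. Then $y=f(p_0)$ for a point $p_0\in W^\circ$ which is generic in $W$ over $k_0$. Since $W$ is free, no $\Phi_N(w_i,w_k)$ with $i\neq k$ vanishes at $p_0$.

Let $W'$ be the irreducible component through $p_0$ of $\{x\in W^\circ:f_T(x)=y_T\}$, and let $V'\seq\cP^{T^c}$ be the closure of $\pr_{T^c}W'$. As $f$ is \'etale, the functions $f_{T^c}$ are algebraically independent on $W'$. There are three of them for each index, so $V'$ is broad. It is free because it contains $\pr_{T^c}p_0$.

\begin{claim}
If $V$ has first order, then so does $V'$, and $\kappa_1=0$ on $W$.
\end{claim}

Indeed, the connected group $U^n$ acts on $\overline V\setminus V$ and so preserves its component $W$. The map $f_T$ extends to a $U^{T^c}$-invariant morphism $W\to Y^T\times(\PP^1)^{2|T|-1}$. The closure of $W'$ is a component of one of its fibres, so it is $U^{T^c}$-invariant. Hence $V'$ has first order. Next, the first copy of $U$ leaves all the functions $f$ unchanged, since right multiplication does not alter the image of a matrix. As $f$ is generically finite and $U$ is connected, this copy of $U$ fixes a general point of $W$. So it fixes the value of $\kappa_1$ there, which must be $0$. This proves the claim.

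Since $|T^c|<n$, the induction hypothesis applies to $V'$. So there is $p\in W'$ with $\pr_{T^c}p\in\cB^{T^c}$. This gives points $\tau_i$ for $i\in T^c$ satisfying condition (1) of Proposition \ref{prop-perturb}. Conditions (2) and (3) hold because $f_T(p)=y_T$. Condition (4) is automatic if $\Gamma\Lambda$ is dense. If $V$ has first order, it holds because
\[
\Pi(\tau_1)\kappa_1(p)=\Pi(\tau_1)\cdot0=\tau_1\in\Lambda.
\]
Proposition \ref{prop-perturb} now shows that $V^\circ$ meets $\cB^n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-first}]
By the correspondence of Section \ref{subsect-jets}, Theorem \ref{thm-general} gives Theorem \ref{thm-main} and the implication (a)$\Rightarrow$(c) of Theorem \ref{thm-first}. The implication (c)$\Rightarrow$(b) is trivial. For (b)$\Rightarrow$(a), pick $c\in\Lambda\cap\C$. The variety $z=c$ in $\C^4$ is $J$-broad, $J$-free and of first order. If it meets $\B_J^G$ then $gc\in\Lambda\cap\h$ for some $g\in G$.
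\end{proof}

\section{The range of blurring groups}

\subsection{Proof of Corollary \ref{cor-examples}}

A lattice in $\SL_2(\C)$ is non-elementary and its limit set is the whole sphere. This gives (i).

For (ii), recall that $\Lambda$ is uncountable. After conjugating $G$ by a rotation, the imaginary parts of the points of $\Lambda\cap\C$ form an uncountable subset of $\R$. Such a set accumulates at some point from both sides, and after conjugating by a translation this point is $0$. Thus $\Lambda$ contains a sequence leaving every compact subset of $\h$, and likewise for the lower half-plane.

Write the first sequence as $g_m\cdot i$ with $g_m\to\infty$ in $\SL_2(\R)$. For a non-empty open set $O\seq\h$, consider the open set
\[
\{a\in\SL_2(\R):\Gamma a\Lambda\cap O\neq\emptyset\}.
\]
It is dense. Indeed, the right action of $\SL_2(\R)$ on $\Gamma\backslash\SL_2(\R)$ is mixing \cite{HM}. So for any non-empty open $O'\seq\SL_2(\R)$ and all large $m$, the set $\Gamma O'g_m$ meets $\{g:g\cdot i\in O\}$. The same argument applies in the lower half-plane. Let $O$ run through a countable base of each half-plane. Baire's theorem then gives $a\in\SL_2(\R)$ such that $\Gamma a\Lambda$ is dense in the sphere. Since $a\Lambda=\Lambda(aGa^{-1})$, Theorem \ref{thm-main} applies to $aGa^{-1}$. \qed

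\subsection{Proof of Proposition \ref{prop-complex}}

Sufficiency follows the argument of \cite{AK}. Let $G\Gamma$ be dense in $\SL_2(\C)$, let $V\seq\cP^n$ be broad and free, and let $O\seq V$ be non-empty and open in the complex topology. By Lemma \ref{lem-cut} we may assume that $\dim V=3n$. Apply Fact \ref{fact-rado} to the subfields $\C(w_i,M_i)$ of $\C(V)$, each listed three times. This gives a transcendence basis with three elements from each subfield. So Lemma \ref{lem-trans} applies to the smooth locus $Z$ of a component of the preimage of $V$ in $(Y\times\SL_2(\C))^n$, with $X_i$ the $i$-th matrix coordinate. Define $\Pi_i$ locally as in the proof of Proposition \ref{prop-perturb}. By \eqref{eq-Pi}, the map $(X_i\Pi_i^{-1})_i$ to $\SL_2(\C)^n$ is a local biholomorphism at some point of $Z$ above $O$. Near that point it takes a value in $(G\Gamma)^n$, so $O$ meets $\cB^n$.

Conversely, assume that the intersections are always dense. Given $h\in\SL_2(\C)$, choose $\tau\in\h^\circ$ with $c:=h\tau\neq\infty$. The point $\pi(j(\tau),h\Pi(\tau))$ lies on the variety $z=c$. So $(j(\tau),h\Pi(\tau))$ is a limit of points $(j(\tau_m),h_m\Pi(\tau_m))$ with $h_m\in G\Gamma$. Replacing $(\tau_m,h_m)$ by $(\gamma_m\tau_m,h_m\gamma_m^{-1})$ for suitable $\gamma_m\in\Gamma$, we may assume that $\tau_m\to\tau$. Then $h_m\to h$ in $\PGL_2(\C)$. \qed

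\subsection{Remarks on the hypothesis}\label{subsect-remarks}

For systems involving $j''$ there is a gap between the necessary condition $\Lambda\cap\h\neq\emptyset$ and the sufficient condition of Theorem \ref{thm-main}. Given the former, the density of $\Gamma\Lambda$ is used only to verify condition (4) of Proposition \ref{prop-perturb}. In general $\kappa_1$ depends on the variables which are solved for by induction, and the argument gives no control over its value.

\begin{question}
Does the conclusion of Theorem \ref{thm-main} hold for every non-elementary group whose limit set meets $\h$?
\end{question}

\begin{thebibliography}{AEM23}

\bibitem[Asl26]{Asl} V. Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409, 2026.

\bibitem[AEK21]{AEK} V. Aslanyan, S. Eterovi\'c and J. Kirby, \emph{Differential existential closedness for the $j$-function}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1417--1429.

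\bibitem[AEM23]{AEM} V. Aslanyan, S. Eterovi\'c and V. Mantova, \emph{Equations involving the modular $j$-function and its derivatives}, arXiv:2312.09974, 2023.

\bibitem[AK22]{AK} V. Aslanyan and J. Kirby, \emph{Blurrings of the $j$-function}, Q. J. Math. \textbf{73} (2022), 461--475.

\bibitem[Bea83]{Bea} A. F. Beardon, \emph{The Geometry of Discrete Groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[EH21]{EH} S. Eterovi\'c and S. Herrero, \emph{Solutions of equations involving the modular $j$ function}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3971--3998.

\bibitem[HM79]{HM} R. Howe and C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

\bibitem[Kir19]{Kir} J. Kirby, \emph{Blurred complex exponentiation}, Selecta Math. (N.S.) \textbf{25} (2019), article 72.

\bibitem[PT16]{PT} J. Pila and J. Tsimerman, \emph{Ax-Schanuel for the $j$-function}, Duke Math. J. \textbf{165} (2016), 2587--2605.

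\bibitem[Rad42]{Rado} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\bibitem[Sch03]{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
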